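\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand\F{\mathbb F}
\newcommand\Fq{\F_q}
\newcommand\kb{\overline{k}}
\DeclareMathOperator\T{\mathbb T}
\DeclareMathOperator\Gal{Gal}
\DeclareMathOperator\SL{SL_2}
\renewcommand{\theenumi}{\roman{enumi}}
\renewcommand{\labelenumi}{(\theenumi)}

\begin{document}

\title[Quadratic forms and exceptional polynomials]
{Quadratic Forms and Exceptional Polynomials in Characteristic Two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Guralnick, Rosenberg and Zieve determined the polynomials of degree
$q(q-1)/2$ in characteristic $2$ which have geometric monodromy group
$\SL(q)$, $q=2^e>2$, and more than one wild branch point, and they
decided which of these are exceptional.  We give a short proof of their
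theorem, valid over every field of characteristic $2$.  The Galois
closure of such a polynomial carries a natural binary quadratic form,
and the polynomial can be read off from two invariants of this form.
\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be a field with algebraic closure $\kb$.  A nonconstant
$f\in k[X]$ is \emph{exceptional} if, up to scalars, $X-Y$ is the only
factor of $f(X)-f(Y)$ in $k[X,Y]$ that is irreducible over $\kb$.  Over
a finite field, these are the polynomials which permute infinitely many
finite extensions.  We call $f$ \emph{separable} if $f'\ne0$, and then
its \emph{geometric monodromy group} is the Galois group of $f(X)-u$
over the rational function field $\kb(u)$.  We call $f$
\emph{indecomposable} if it is not a composition of two polynomials of
smaller degree.  The polynomials \emph{$k$-equivalent} to $f$ are those
obtained by composing $f$ on both sides with polynomials of degree one
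over $k$.

Fried, Guralnick and Saxl~\cite{FGS} showed that an indecomposable
exceptional polynomial over a finite field of characteristic $p$ has
degree a prime, a power of $p$, or $p^e(p^e-1)/2$ with $p\in\{2,3\}$ and
$e>1$ odd.  Examples of the last kind were soon found by
M\"uller~\cite{Mu}, Cohen and Matthews~\cite{CM}, and Lenstra and
Zieve~\cite{LZ}.  Guralnick and Zieve~\cite{GZ} classified all
polynomials of this kind apart from one ramification type, and that type
was settled by the following theorem of Guralnick, Rosenberg and Zieve
\cite[Thm.~1.2]{GRZ}.  (For recent work on degree a power of $p$, see
for instance~\cite{Pr}.)

\begin{thm}\label{main}
Suppose $k$ has characteristic $2$ and $q=2^e>2$.  Put\/
$\T(X)=X+X^2+X^4+\dots+X^{q/2}$ and
\[
f_\alpha(X):=\left(\frac{\T(X)+\alpha}{X}\right)^{q}
\left(\T(X)+\frac{\T(X)+\alpha}{\alpha+1}\,
\T\Bigl(\frac{X(\alpha^2+\alpha)}{(\T(X)+\alpha)^2}\Bigr)\right).
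\]
As $\alpha$ runs through $k\setminus\F_2$, the $f_\alpha$ represent,
once each, the $k$-equivalence classes of separable $f\in k[X]$ of
degree $q(q-1)/2$ such that
\begin{enumerate}
\item $f$ has geometric monodromy group\/ $\SL(q)$; and
\item at least two places of $k(f(X))$ ramify wildly in $k(X)$.
\end{enumerate}
These $f_\alpha$ are indecomposable, and they are exceptional precisely
when $e$ is odd and $k\cap\Fq=\F_2$.
\end{thm}

The proof in \cite{GRZ}, the only previous one known to us, takes the
ramification of $f$ and a criterion for exceptionality from \cite{GZ}.
It classifies a two-parameter family of curves admitting a Borel
subgroup of $\SL(q)$, determines their full automorphism groups and the
isomorphisms among them, and uses a hyperelliptic quotient to find those
admitting $\SL(q)$.  It then obtains $f$ as a product, which is matched
with $f_\alpha$ root by root.

Our proof does without these steps.  A degree count for $f'$ and a
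relation among permutation characters produce a function $b$ on the
Galois closure with known divisor.  The conjugates of $b$ are indexed by
the nonzero vectors $v\in\F_{q^2}$, and a computation at a single pole
shows that they are the values of a quadratic form
$yv^2+v^{q+1}+zv^{2q}$.  The invariant $y^{q+1}+z^{q+1}+\T(yz)$ of this
form has no poles, so it is a constant $\alpha$.  A second invariant
then yields the polynomial, through the identity
\[
(y+z^q)^{q+1}+(z+y^q)^{q+1}=(\alpha+1)f_\alpha(yz).
\]
The same identity gives the monodromy group of $f_\alpha$ and the
factors of $f_\alpha(X)-f_\alpha(Y)$.  It also explains the closed
formula for $f_\alpha$, which \cite[\S11]{GRZ} verifies but leaves
unexplained.  We use no result from \cite{GRZ} or \cite{GZ}; we assume
only classical ramification theory and the facts about $\SL(q)$ in
Lemma~\ref{group}.

Several ingredients come from earlier work.  The plane curve
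$y^{q+1}+z^{q+1}+\T(yz)=\alpha$, its dihedral quotient with coordinate
$yz$, and the idea of descending by comparison of coefficients appear in
\cite[\S\S10--11]{GRZ}.  Fukasawa~\cite{Fu} studied the same curves in
other coordinates.  Lemma~\ref{infinity} is part of
\cite[Thm.~2.1]{GZ}, and is reproved here.  The passage from character
relations to genus relations is a method of Accola~\cite{Ac} and Kani
and Rosen~\cite{KR}.  Modular invariants of binary quadratic forms go
back to Dickson~\cite{Di2}, and we claim no novelty for the two
invariants themselves.  In proving exceptionality by a factorization we
follow the example of \cite{CM,Zi}.

Section~\ref{sec-ram} constructs $b$, and Section~\ref{sec-forms} proves
the identity above.  In Section~\ref{sec-unique} we show that every $f$
as in the theorem is $\kb$-equivalent to some $f_\alpha$, and in
Section~\ref{sec-exist} we establish the properties of $f_\alpha$.  The
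last section descends from $\kb$ to $k$ and finishes the proof.

\medskip
\textbf{Notation.}
From now on $k$ has characteristic $2$, $q=2^e>2$, and $d=q(q-1)/2$.
The polynomial $\T$ is additive, and
$\T(X^2+X)=\T(X)^2+\T(X)=X^q+X$.  The formula for $f_\alpha$ defines a
rational function for each $\alpha\ne1$.

We view $V=\F_{q^2}\subset\kb$ as a plane over $\Fq$, with the
alternating form $\langle v,w\rangle=vw^q+v^qw$, and we fix a basis
$1,\omega$ with $\omega^q+\omega=1$.  Let $G\cong\SL(q)$ be the group of
linear maps preserving this form.  Let $B$ be the stabilizer of the line
$\Fq$, and let $U$ be the stabilizer of the vector $1$.  Put
\[
\tau_c(v)=v+c(v+v^q)\quad(c\in\Fq),\qquad
\rho_\eta(v)=\sqrt\eta\,v\quad(\eta^{q+1}=1).
\]
Then $U=\{\tau_c\}$, while $\tau_1$ and the $\rho_\eta$ generate a
dihedral group $D$ of order $2(q+1)$ and index $d$.

As usual, a place is wildly ramified if its ramification index is even
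or its residue extension is inseparable.  The product of the
ramification index and the inseparable residue degree is the
ramification index over $\kb$, so condition (ii) may be tested over
$\kb$.  Since $d$ is even, infinity is always wild.  Thus (ii) says that
$f-\theta$ has a root of even multiplicity for some $\theta\in\kb$, or
equivalently that some inertia group over a finite place, in the
geometric Galois closure, has even order.

\section{Ramification at infinity}\label{sec-ram}

We begin with some classical facts; see \cite[Ch.~XII]{Di}.

\begin{lemma}\label{group}
The group $G$ is simple.  Its subgroup $D$ is maximal, and is conjugate
to every subgroup of order $2(q+1)$.  The order of an element of $G$
divides $2$, $q-1$ or $q+1$.  The $q^2-1$ involutions are conjugate, and
those in $U$ are conjugate under $B$.  A nonidentity element of order
dividing $q+1$ has $q(q-1)$ conjugates, exactly two of which lie in $D$.
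\end{lemma}

Let $\pi_H(g)$ be the number of fixed points of $g$ on $G/H$.  Here
$G/U$ is the set of nonzero vectors of $V$, and $G/B$ is the set of
lines, while $\pi_D(g)=d\,|g^G\cap D|/|g^G|$.  This gives the following
table.
\[
\begin{array}{c|cccc}
\text{order of }g&1&2&>1,\text{ dividing }q-1&>1,\text{ dividing }q+1\\
\hline
\pi_U&q^2-1&q-1&0&0\\
\pi_B&q+1&1&2&0\\
\pi_D&d&q/2&0&1
\end{array}
\]
Since $\pi_G=1$, we read off the relation
\begin{equation}\label{characters}
\pi_U+2\pi_G=\pi_B+2\pi_D.
\end{equation}

For the rest of this section, $f\in\kb[X]$ is separable of degree $d$
and satisfies (i) and (ii).  Let $E$ be the splitting field of $f(X)-u$
over $\kb(u)$, and identify its Galois group with $G$.  By
Lemma~\ref{group}, some root $x$ has stabilizer $D$, so that
$E^D=\kb(x)$ and $u=f(x)$.  We call the poles of $u$ in $E$ the
\emph{infinite places}; they form one $G$-orbit.

We use the following from \cite[Ch.~IV]{Se}.  The stabilizer of a place
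$P$ of $E$ has a normal Sylow $2$-subgroup.  If $g\ne1$ fixes $P$, and
$t$ is a uniformizer, then $i_P(g):=v_P(gt-t)$ is independent of $t$.
It is at least $2$ if $g$ has $2$-power order, and is $1$ otherwise.
For $H\le G$, Hilbert's formula says that the different exponent of $P$
in $E/E^H$ is the sum of $i_P(g)$ over the $g\ne1$ in $H$ which fix $P$.

\begin{lemma}\label{infinity}
Some infinite place $P$ has stabilizer $B$.  It satisfies $v_P(x)=-2$,
and $i_P(\tau_c)=2$ for all $c\ne0$.
\end{lemma}

\begin{proof}
The stabilizer $I$ of an infinite place $P$ is transitive on the roots
of $f(X)-u$, so $d$ divides $|I|$.  Replacing $P$ by a conjugate, we may
assume that the normal Sylow $2$-subgroup $I_1\ne1$ of $I$ lies in $U$.
The only line fixed by $I_1$ is $\Fq$, so $I\le B$.  As $q-1$ divides
$|I|$, we have $IU=B$.  Hence $I$ permutes $U\setminus\{1\}$
transitively by conjugation, so $I_1=U$ and $I=B$.  The stabilizer of
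$P$ in $D$ is $B\cap D=\langle\tau_1\rangle$, whence $v_P(x)=-2$.

By conjugacy, $i:=i_P(\tau_c)\ge2$ is the same for all $c\ne0$.
Hilbert's formula gives
\[
v_P(\mathrm du)=-2q(q-1)+q(q-2)+(q-1)i,\qquad v_P(\mathrm dx)=-4+i.
\]
Since $\mathrm du=f'(x)\,\mathrm dx$, it follows that
$2\deg f'=(q-2)(q+2-i)$.

By (ii), an inertia group over some $\theta\in\kb$ contains an
involution.  The orbit lengths of this group on $G/D$ are the
multiplicities of the roots of $f-\theta$, and each odd orbit contains
one of the $q/2$ fixed points of the involution.  Thus $f-\theta=AR^2$
with $A,R\in\kb[X]$ and $\deg A\le q/2$.  Now $f'=A'R^2\ne0$ gives
$2\deg f'\ge2d-q=(q-2)q$, so $i=2$.
\end{proof}

\begin{lemma}\label{function}
There is a function $b\in E^U$ with a zero of order $q$ at $P$, simple
poles at the other $q$ infinite places, and no further zeros or poles.
\end{lemma}

\begin{proof}
For $H\le G$ put $\epsilon(H)=2-2\operatorname{genus}(E^H)$.  Define a
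class function $\Lambda$ on $G$ by $\Lambda(1)=\epsilon(1)$ and
$\Lambda(g)=\sum_{gQ=Q}i_Q(g)$ for $g\ne1$.  The Riemann--Hurwitz and
Hilbert formulas for $E/E^H$, followed by Frobenius reciprocity, give
\[
\epsilon(H)=\frac1{|H|}\sum_{g\in H}\Lambda(g)
=\frac1{|G|}\sum_{g\in G}\Lambda(g)\pi_H(g).
\]
Since $\epsilon(G)=\epsilon(D)=2$, relation \eqref{characters} shows
that $\epsilon(U)=\epsilon(B)$.  But $E^U/E^B$ has degree $q-1$ and is
ramified below $P$, so $\epsilon(U)<(q-1)\epsilon(B)$.  Therefore
$\epsilon(U)>0$, and $E^U$ has genus zero.  The group $U$ fixes $P$ and
permutes the other infinite places regularly.  Take for $b$ a generator
of $E^U$ whose zero lies below $P$ and whose pole lies below these other
places.
\end{proof}

\section{Quadratic forms and their invariants}\label{sec-forms}

By a \emph{form} with values in a commutative $\kb$-algebra $R$ we mean
a map $\phi\colon V\to R$ such that
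\[
\phi(\lambda v)=\lambda^2\phi(v),\qquad
\phi(v+w)=\phi(v)+\phi(w)+\langle v,w\rangle
\]
for $\lambda\in\Fq$ and $v,w\in V$.  For any $y,z\in R$, the map
$\phi(v)=yv^2+v^{q+1}+zv^{2q}$ is a form, with
\begin{equation}\label{coordinates}
\phi(1)=y+z+1,\qquad \phi(\omega)=\omega^2(y+z)+z+\omega^{q+1}.
\end{equation}
A form is determined by its values on a basis, so every form arises from
a unique pair $(y,z)$.

Let $\Phi$ be the form with values in $\kb[Y,Z]$ given by the pair
$(Y,Z)$.  Since $\Phi\circ g$ is again a form for $g\in G$, the rule
$g(\Phi(v))=\Phi(gv)$ defines an action of $G$ on the $\kb$-algebra
$\kb[Y,Z]$.  Put $W=\Phi(1)=Y+Z+1$.  Then
$\Phi(\tau_cv)=\Phi(v)+(c^2W+c)(v^2+v^{2q})$, and so
\begin{equation}\label{action}
\begin{aligned}
\tau_c&\colon(Y,Z)\mapsto(Y+h,\,Z+h),\quad\text{where }h=c^2W+c,\\
\rho_\eta&\colon(Y,Z)\mapsto(\eta Y,\,Z/\eta).
\end{aligned}
\end{equation}
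In particular $\tau_1$ interchanges $Y$ and $Z$, and $D$ fixes $YZ$.

\begin{lemma}\label{invariants}
Put $L=Y+Z^q$ and $M=Z+Y^q$.  Then $G$ fixes
\[
F:=Y^{q+1}+Z^{q+1}+\T(YZ)\qquad\text{and}\qquad J:=L^{q+1}+M^{q+1}.
\]
\end{lemma}

\begin{proof}
Since $D$ is maximal, the $\rho_\eta$ and $\tau_c$ generate $G$.  The
map $\rho_\eta$ sends $(L,M)$ to $(\eta L,M/\eta)$, and it fixes $F$ and
$J$.  Substituting $Y=Z+1+W$ gives
\begin{equation}\label{F}
F=Z^qW+ZW^q+\T(ZW)+(1+W)^{q+1}.
\end{equation}
As $\tau_c$ fixes $W$, it changes $F$ by
\[
h^qW+hW^q+\T(hW)=cW+cW^q+\T\bigl((cW)^2+cW\bigr)=0.
\]
It adds $r:=h+h^q=c^2(L+M)$ to both $L$ and $M$, so it changes $J$ by
$r^q(L+M)+r(L+M)^q=0$.
\end{proof}

\begin{prop}\label{identity}
Let $y,z$ lie in an extension field of $\kb$, with $yz\notin\kb$ and
$F(y,z)=\alpha\in\kb\setminus\{1\}$.  Then
$J(y,z)=(\alpha+1)f_\alpha(yz)$.
\end{prop}

\begin{proof}
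Evaluating $X^q+X=\T(X^2+X)$ at $r/(r+s)$ shows that, for $r\ne s$,
\begin{equation}\label{dickson}
r^qs+rs^q=(r+s)^{q+1}\,\T\Bigl(\frac{rs}{(r+s)^2}\Bigr).
\end{equation}
(This is the familiar formula for the Dickson polynomial of degree
$q-1$; cf.\ \cite[Lemma~2.1]{Bl}.)  Write $L,M,J$ for the values at
$(y,z)$, and put $x=yz$ and $S=y^{q+1}+z^{q+1}=\T(x)+\alpha\ne0$.  Then
\[
LM=S+x+x^q=S^2+\alpha^2+\alpha.
\]
Take $r=zL=x+z^{q+1}$ and $s=yM=x+y^{q+1}$, so that $r+s=S$ and
$rs=xLM$.  Since $y^qL=s+x+x^q$ and $z^qM=r+x+x^q$, equation
\eqref{dickson} yields
\begin{align*}
x^qJ=r^qy^qL+s^qz^qM&=r^qs+rs^q+S^q(x+x^q)\\
&=S^q\Bigl(S\T\Bigl(\frac{x(\alpha^2+\alpha)}{S^2}\Bigr)
 +S\T(x)+x+x^q\Bigr).
\end{align*}
Finally, $S\T(x)+x+x^q=(\alpha+1)\T(x)$.
\end{proof}

We also need the first terms of $f_\alpha$ at infinity.  Put $n=d-q/2$.
For $\alpha\ne1$ and $\gamma\in\kb$ we have, in $\kb((1/X))$,
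\begin{equation}\label{expansion}
f_\alpha(X+\gamma)=X^n\bigl(\T(X)+\T(\gamma)+\alpha X^{1-q/2}
+O(X^{-q/2})\bigr).
\end{equation}
Indeed, the first factor in the definition of $f_\alpha(X+\gamma)$ is a
$q$-th power, so it is $X^n(1+O(X^{-q}))$.  The second is
$\T(X+\gamma)+\alpha(X+\gamma)/(\T(X+\gamma)+\alpha)$ plus terms of
degree at most $2-3q/2$.  In particular, $f_\alpha$ has leading term
$X^d$.

\section{Determination of the polynomials}\label{sec-unique}

We return to $f$, $E$, $x$, $P$ and $b$ as in Section~\ref{sec-ram}.
The next result is the heart of the proof.

\begin{prop}\label{form}
After scaling $b$, and changing the identification of\/
$\Gal(E/\kb(u))$ with $G$ by an automorphism preserving $U$, $B$ and
$D$, there is a form $\phi\colon V\to E$ such that $\phi(1)=b$ and
$g(\phi(v))=\phi(gv)$ for all $g\in G$ and $v\in V$.
\end{prop}

\begin{proof}
Since $U$ fixes $b$, we can define an equivariant map $\phi$ by
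$\phi(0)=0$ and $\phi(g(1))=gb$.  Its values have poles only at infinite
places, and $a:=\phi(\omega)$ has a simple pole at $P$.  The group $B$
preserves the divisor of $b$, so $\phi(\lambda)=\chi(\lambda)b$ for a
character $\chi\colon\Fq^*\to\kb^*$.  By equivariance,
$\phi(\lambda v)=\chi(\lambda)\phi(v)$ for all $v$.

Write $r\equiv s$ if $r-s$ vanishes at $P$.  This relation respects
sums, multiplication by constants, and the action of $B$.  Applying
Lemma~\ref{infinity} to the uniformizer $1/a$ shows that $\tau_ca-a$ is
a unit at $P$ for $c\ne0$.  Thus
\[
\phi(\omega+c)=\tau_ca\equiv a+\sigma(c)
\]
for a map $\sigma\colon\Fq\to\kb$ with $\sigma(1)\ne0$, and $\sigma$ is
additive because $\tau_c\tau_{c'}=\tau_{c+c'}$.  Scale $b$ so that
$\sigma(1)=1$.  To the congruence $\phi(\omega+1)\equiv\phi(\omega)+1$
apply the element of $B$ sending $(1,\omega)$ to
$(\lambda,\omega/\lambda)$, and then multiply by $\chi(\lambda)$.  The
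result is $\phi(\omega+\lambda^2)\equiv a+\chi(\lambda)$, so
\[
\sigma(\lambda^2)=\chi(\lambda).
\]
Hence $\sigma$ is multiplicative as well as additive, and so is an
automorphism of $\Fq$.  It follows that, for $s,t\in\Fq$,
\[
\phi(s+t\omega)\equiv\sigma(t)^2a+\sigma(st):
\]
for $t\ne0$ the left side is $\chi(t)\phi(\omega+s/t)$, and for $t=0$ it
is a constant multiple of $b\equiv0$.  As
$\langle s+t\omega,s'+t'\omega\rangle=st'+s't$, all the functions
\[
\phi(v+w)+\phi(v)+\phi(w)+\sigma(\langle v,w\rangle)\qquad(v,w\in V)
\]
vanish at $P$.  These functions are permuted by $G$, so they vanish at
every infinite place.  They have no poles elsewhere, so they are zero.

It remains to remove $\sigma$.  Extend it to an automorphism of the
field $V$; this normalizes $G$, $U$, $B$ and $D$.  Replace $\phi$ by
$\phi\circ\sigma^{-1}$, and let $\sigma g\sigma^{-1}$ act on $E$ as $g$
did before.  The new $\phi$ is an equivariant form.
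\end{proof}

\begin{thm}\label{geometric}
The polynomial $f$ is $\kb$-equivalent to $f_\alpha$ for some
$\alpha\in\kb\setminus\F_2$.
\end{thm}

\begin{proof}
Let $(y,z)$ be the pair giving the form $\phi$ of
Proposition~\ref{form}.  Evaluation at $(y,z)$ is a $G$-equivariant
homomorphism $\kb[Y,Z]\to E$.  We know that $\phi(1)=b$ has a zero of
order $q$ at $P$, and that $\phi(\omega)$ has a simple pole there.  By
\eqref{coordinates}, $y$ and $z$ have simple poles at $P$ and are
regular away from the infinite places.  So $z^qb$ is a unit at $P$, and
\eqref{F} gives $F(y,z)\equiv z^qb+1$.  Being $G$-invariant, $F(y,z)$
therefore has no poles at all.  It is thus a constant $\alpha$, and
$\alpha\ne1$.

The function $yz$ lies in $E^D=\kb(x)$ and has poles only at infinite
places, so it is a polynomial in $x$.  This polynomial has degree one,
since $v_P(yz)=-2=v_P(x)$.  Likewise $f_\alpha(yz)=J(y,z)/(\alpha+1)$
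lies in $E^G$ and is a polynomial in $u=f(x)$, of degree one by
\eqref{expansion}.  Hence $f$ is $\kb$-equivalent to $f_\alpha$.

Finally, $f_0=\T(X)^{q+1}/X^q$ has derivative $(\T(X)/X)^q$.  Every
critical point of $f_0$ is therefore a root of $f_0$ of odd multiplicity
$q+1$.  So $f_0$ violates (ii), and $\alpha\ne0$.
\end{proof}

\section{Monodromy and exceptionality}\label{sec-exist}

In this section $\alpha\in k\setminus\F_2$.

\begin{prop}\label{existence}
The function $f_\alpha$ is a separable polynomial of degree $d$ which
satisfies \emph{(i)} and \emph{(ii)} and is indecomposable over $\kb$.
It is divisible by\/ $\T(X)+\alpha$.
\end{prop}

\begin{proof}
The partial derivatives of $F$ are $M$ and $L$.  Where both vanish we
have $Y^{q+1}=Z^{q+1}=YZ\in\Fq$, so $F=\T(YZ)\in\F_2$.  The plane curve
$F=\alpha$ has degree $q+1$ and meets the line at infinity in $q+1$
distinct points.  Its projective closure is therefore smooth, and hence
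absolutely irreducible.  Let $E=\kb(y,z)$ be its function field.
Distinct polynomials in $Y,Z$ of degree at most $2$ have distinct images
in $E$.  In particular $x:=yz$ is nonconstant, and the action of the
simple group $G$ on $E$ is nontrivial, hence faithful.

By Proposition~\ref{identity}, $u:=f_\alpha(x)$ is $G$-invariant and
regular on the affine curve, which contains a point with $x=0$.  So
$f_\alpha$ has no pole at $0$.  Its definition shows that $X^qf_\alpha$
is a polynomial divisible by $\T(X)+\alpha$.  Since $\alpha\ne0$, the
same is true of $f_\alpha$, and its degree is $d$ by \eqref{expansion}.

Next, $E=\kb(x,y)$ and $y^{2q+2}+(\T(x)+\alpha)y^{q+1}+x^{q+1}=0$.  Thus
$[E:\kb(x)]\le|D|$, and $E^D=\kb(x)$.  As $[\kb(x):\kb(u)]=d=[G:D]$, we
get $E^G=\kb(u)$.  So $f_\alpha$ is separable.  Because $G$ is simple,
$E$ is the Galois closure of $\kb(x)/\kb(u)$, which gives (i).  Because
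$D$ is maximal, $f_\alpha$ is indecomposable over $\kb$.  Lastly, if
$\T(y_0^2)=\alpha$ then $(y_0,y_0)$ is a point of the curve which is
fixed by the involution $\tau_1$ and at which $u$ is finite.  This gives
(ii).
\end{proof}

\begin{prop}\label{exceptional}
The polynomial $f_\alpha$ is exceptional over $k$ if and only if $e$ is
odd and $k\cap\Fq=\F_2$.
\end{prop}

\begin{proof}
We keep the notation of the last proof.  As $c$ runs through $\Fq$, the
element $m=c^2+c$ runs through the $q/2$ roots of $\T$.  By
\eqref{action},
\[
x_{m,\eta}:=\rho_\eta\tau_cx
=x+m^2+m(\eta y+z/\eta)+m^2(\eta y+z/\eta)^2.
\]
For $m\ne0$, the coefficient $m\eta$ of $y$ is nonzero and determines
$(m,\eta)$, since $\gcd(q-1,q+1)=1$.  We have thus found
$(q/2-1)(q+1)=d-1$ distinct conjugates of $x$ other than $x$, and so
\[
f_\alpha(X)-f_\alpha(x)=(X-x)\prod_{\T(m)=0,\ m\ne0}\Psi_m,
\qquad \Psi_m:=\prod_{\eta^{q+1}=1}(X-x_{m,\eta}).
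\]
The roots of $\Psi_m$ form one $D$-orbit.  By Gauss's lemma, $\Psi_m$ is
therefore an irreducible element of $\kb[x,X]$.

Let $\ell=k\F_{q^2}$.  The group $D$ acts on $\ell(y,z)$, with fixed
field $\ell(x)$ by the degree bound used above, so
$\Psi_m\in\ell[x,X]$.  Each $\nu\in\Gal(\ell/k)$ extends to an
automorphism of $\ell(y,z)$ fixing $y$ and $z$, which carries $\Psi_m$
to $\Psi_{\nu(m)}$.  As $\Psi_m$ is monic in $X$, it has a nonzero
scalar multiple in $k[x,X]$ exactly when $m\in k$.  Hence $f_\alpha$ is
exceptional if and only if $\T$ has no nonzero root in $k$, that is, if
and only if the additive map $\T\colon k\cap\Fq\to\F_2$ is injective.
This means that $k\cap\Fq=\F_2$ and that $\T(1)=e$ is nonzero in $\F_2$.
\end{proof}

\section{Fields of definition}

It remains to compare equivalence over $\kb$ with equivalence over $k$.
We do not assume that $k$ is perfect.

\begin{lemma}\label{descent}
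Suppose $f=\delta+\mu f_\alpha(\zeta X+\gamma)$ lies in $k[X]$, where
$\alpha,\gamma,\delta,\zeta,\mu\in\kb$ satisfy $\alpha\notin\F_2$ and
$\mu\zeta\ne0$.  Then $f$ determines $\alpha$, and all five parameters
lie in $k$.
\end{lemma}

\begin{proof}
By \eqref{expansion}, the coefficients of $f$ in the positive degrees
$n+2$, $n+1$, $n$ and $n+1-q/2$ are
\[
\mu\zeta^{n+2},\qquad \mu\zeta^{n+1},\qquad \mu\zeta^n\T(\gamma),\qquad
\mu\zeta^{n+1-q/2}\alpha.
\]
So $\zeta$, $\mu$, $\T(\gamma)$ and $\alpha$ are determined by $f$ and
lie in $k$.  By Proposition~\ref{existence}, $\delta$ is the remainder
of $f$ on division by $\T(\zeta X)+\T(\gamma)+\alpha$.  Hence
$\delta\in k$, and $f_\alpha(X+\gamma)\in k[X]$.  Since
$\T(\gamma)\in k$ and $\T'=1$, the element $\gamma$ is separable over
$k$.  If it had a conjugate $\gamma+t$ with $t\ne0$, then we would have
$f_\alpha(X+t)=f_\alpha(X)$, so $f_\alpha$ would be a polynomial in
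$X^2+tX$.  This is impossible, as $f_\alpha$ is indecomposable over
$\kb$ and $d>2$.  Therefore $\gamma\in k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
For $\alpha\in k\setminus\F_2$, Propositions \ref{existence} and
\ref{exceptional} give all the stated properties of $f_\alpha$.
Conversely, let $f\in k[X]$ be separable of degree $d$ and satisfy (i)
and (ii).  By Theorem~\ref{geometric}, $f$ is $\kb$-equivalent to
$f_\alpha$ for some $\alpha\in\kb\setminus\F_2$.  By
Lemma~\ref{descent}, this $\alpha$ is unique and lies in $k$, and the
equivalence is defined over $k$.
\end{proof}

\end{document}
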